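\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\E}{\varepsilon}
\newcommand{\pOm}{\partial\Omega}

\begin{document}

\title{Boundedness of stable subsolutions, and of the extremal solution with nonlinear advection, up to dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabr\'e, Figalli, Ros-Oton and Serra proved that stable solutions of $-\Delta u=f(u)$ are bounded in dimensions $N\le 9$. We prove that, for convex $f$, the differential \emph{inequality}
\[
-\Delta u\le \rho(x) f(u)+\kappa|\nabla u|
\]
is enough for an upper bound. The estimate holds up to the boundary of any $C^1$ domain, and its constant does not depend on $f$. It follows that the extremal solution of $-\Delta u+H(x,\nabla u)=\lambda\rho(x)f(u)$ is bounded for $N\le 9$ whenever $H$ is measurable in $x$ and Lipschitz in the gradient. The dimension is optimal, and linear growth of $H$ cannot be replaced by any larger power. Since an inequality cannot be differentiated, the usual test functions are not available. We replace them by a nonnegative nonlocal one, obtained by sweeping $f(u)$ onto concentric spheres.
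\end{abstract}

\section{Introduction}

The steady states of a reacting medium are classically described by the Gelfand problem
\begin{equation*}
(P)_\lambda \qquad \left\{
\begin{array}{rcll}
-\Delta u &=& \lambda f(u) & \mbox{ in $\Omega$}, \\
u &=& 0 & \mbox{ on $\pOm$},
\end{array}
\right.
\end{equation*}
where $\Omega\subset\IR^N$ is a bounded domain, $\lambda>0$, and
\begin{equation}\label{f}
f:[0,\infty)\to(0,\infty)\ \mbox{ is convex and nondecreasing},\qquad \lim_{t\to\infty}f(t)/t=\infty .
\end{equation}
There is a finite $\lambda^*$ such that $(P)_\lambda$ has a bounded minimal solution $u_\lambda$ for $\lambda<\lambda^*$ and no solution for $\lambda>\lambda^*$. The minimal solutions are semi-stable and increase to the \emph{extremal solution} $u^*$. For $f(u)=e^u$ on the unit ball and $N\ge10$ one has $u^*=-2\log|x|$; see \cite{BV}.

Brezis \cite{Br} asked whether $u^*$ is bounded for every $f$ as in (\ref{f}) when $N\le 9$. This was known for exponentials and powers \cite{CR}. For general $f$ it was proved by Nedev \cite{Ned} for $N\le3$, by Cabr\'e \cite{Ca} and Villegas \cite{Vi} for $N=4$, and by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} for $N\le 9$ in $C^3$ domains. Erneta \cite{Er} extended the last result to $C^{1,1}$ domains and to linear operators with variable coefficients, including an advection term. More recent work relaxes the conditions on $f$, in the interior \cite{HZZ} and at the boundary \cite{Le}. See \cite{Sur} for a survey.

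The results that reach dimension nine for general $f$ concern exact solutions, and they rest on the equation satisfied by the derivatives of $u$. The arguments of \cite{CR,Ned} only multiply the equation by nonnegative functions of $u$. They tolerate sinks and rough lower order terms, but they give the optimal dimension only under extra assumptions on $f$; see also \cite{CSS}. The question addressed here is whether the optimal dimension can be reached, for all convex $f$, from an inequality alone.

Throughout, $\Omega$ is a bounded $C^1$ domain, $\rho\in C(\overline\Omega)$ is positive, and $\kappa\ge0$. Let $f:\IR\to[0,\infty)$ be convex and nondecreasing, with left derivative $f'$. We call $u\in H^1_{loc}(\Omega)\cap C(\overline\Omega)$ a \emph{subsolution} if, in the weak sense,
\begin{equation}\label{sub}
-\Delta u\le\rho f(u)+\kappa|\nabla u|\quad\mbox{in }\Omega,\qquad u\le0\quad\mbox{on }\pOm .
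\end{equation}
We call it \emph{semi-stable} if some positive $\phi\in H^1_{loc}(\Omega)\cap C(\Omega)$ satisfies
\begin{equation}\label{stab}
-\Delta\phi+\kappa|\nabla\phi|+\kappa^2\phi\ge\rho f'(u)\phi\quad\mbox{in }\Omega .
\end{equation}
This holds, for instance, if $-\Delta+c(x)\cdot\nabla-\rho f'(u)$ has a nonnegative principal eigenvalue for some measurable field with $|c|\le\kappa$. The field need not be related to any equation satisfied by $u$.

\begin{thm}\label{main}
Let $1\le N\le9$. There are a compact set $K\subset\Omega$ and a constant $C$, depending only on $\Omega$, $\rho$ and $\kappa$, such that every semi-stable subsolution satisfies
\[
\sup_\Omega u\le C\Big(\int_K u_+ + f(0)\Big).
\]
\end{thm}

To our knowledge this is new even for $\kappa=0$, $\rho=1$ and $\Omega$ a ball. It settles the question of Brezis for the non-variational problem
\begin{equation*}
(H)_\lambda \qquad \left\{
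\begin{array}{rcll}
-\Delta u+H(x,\nabla u) &=& \lambda\rho(x) f(u) & \mbox{ in $\Omega$}, \\
u &=& 0 & \mbox{ on $\pOm$},
\end{array}
\right.
\end{equation*}
where $H$ is measurable in $x$ and
\begin{equation}\label{H}
H(x,0)=0,\qquad |H(x,\xi)-H(x,\xi')|\le\kappa|\xi-\xi'| .
\end{equation}
This class contains every bounded measurable advection, the terms $\pm|\nabla u|$, and Bellman and Isaacs Hamiltonians built from uniformly bounded drifts. Solutions are understood in $H^1_0(\Omega)\cap C(\overline\Omega)$.

\begin{thm}\label{ext}
Assume (\ref{f}) and (\ref{H}). There is $\lambda^*\in(0,\infty)$ such that $(H)_\lambda$ has a minimal solution $u_\lambda$ for $0<\lambda<\lambda^*$ and no solution for $\lambda>\lambda^*$. If $N\le9$, then $u^*=\lim_{\lambda\nearrow\lambda^*}u_\lambda$ is bounded and solves $(H)_{\lambda^*}$.
\end{thm}

The example $-2\log|x|$ shows that the bounds in both theorems fail for $N\ge10$. The growth of $H$ is also sharp among powers.

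\begin{thm}\label{sharp}
Let $N\ge2$ and $1<q<2$. Let $\Omega$ be the unit ball, $\rho=1$, $H=M|\xi|^q$ and $f(u)=(1+u)^{q/(2-q)}$. If $M$ is large, there is $\lambda^*>0$ such that $(H)_\lambda$ has a nonnegative classical solution exactly when $\lambda<\lambda^*$. The maxima of these solutions tend to infinity as $\lambda\nearrow\lambda^*$.
\end{thm}

\begin{remark}\rm
In \cite{CFRS}, following the radial case \cite{CC}, stability is tested with $-x\cdot\nabla u$ times a power of $|x|$. We keep this weight, but $x\cdot\nabla u$ satisfies no useful inequality when $u$ is a subsolution. In its place we use the flux through $\partial B_{|x|}$ of the Green potential of $f(u)$ in $B_{|x|}$. For a radial solution of $-\Delta u=f(u)$ this is again $-x\cdot\nabla u$. In general it is nonnegative, and the convexity of $f$ makes it a subsolution of the linearized equation, with the same gain as in the radial case.
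\end{remark}

Unless stated otherwise, $N\ge3$ from now on. We write
\[
F:=f(u),\qquad V:=f'(u),\qquad \delta(x):={\rm dist}(x,\pOm).
\]

\section{A Hardy inequality and mean value inequalities}

We first turn (\ref{stab}) into an energy inequality. The device is that of Cowan and Ghoussoub \cite{CG}: the Hardy inequality generated by $\phi$ has a remainder $|\nabla\phi|^2/\phi^2$, which absorbs the advection.

\begin{lemma}\label{hardy}
If (\ref{stab}) holds, then
\begin{equation}\label{en}
\int_\Omega\rho V\psi^2\le\int_\Omega\big(|\nabla\psi|+2\kappa|\psi|\big)^2\qquad\forall\psi\in C_c^\infty(\Omega).
\end{equation}
In particular, $V$ is bounded in $L^1_{loc}(\Omega)$ independently of $u$ and $f$.
\end{lemma}

\begin{proof}
Test (\ref{stab}) with $\psi^2/\phi$ and put $z=|\psi||\nabla\phi|/\phi$. This gives
\[
\int_\Omega\rho V\psi^2\le\int_\Omega\Big[(2|\nabla\psi|+\kappa|\psi|)z-z^2+\kappa^2\psi^2\Big].
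\]
Now maximize the integrand in $z$.
\end{proof}

Next, let $v\ge0$ be a continuous $H^1_{loc}$ function with
\begin{equation}\label{v}
-\Delta v\le g+\kappa|\nabla v|,\qquad 0\le g\in L^\infty .
\end{equation}
Let $E$ be a bounded convex open set whose closure lies in the domain of $v$, with harmonic measure $\omega_E^x$ and Green function $G_E$. Then
\begin{equation}\label{green}
v(x)\le\int_{\partial E}v\,d\omega_E^x+\int_EG_E(x,y)\big(g+\kappa|\nabla v|\big)\,dy\qquad\forall x\in E .
\end{equation}
Indeed, the maximum principle gives this almost everywhere. It then holds everywhere, because $v$ is continuous and the right side is superharmonic.

By Kato's inequality, if $u$ satisfies (\ref{sub}), $a\in\IR$ and $b\ge0$, then $v=(a+bu)_+$ satisfies (\ref{v}) with $g=b\rho F\mathbf 1_{\{v>0\}}$.

\begin{lemma}\label{mean}
There are $\E_0,C>0$, depending only on $N$, with the following property. Let $v\ge0$ satisfy (\ref{v}) in $B=B_R(x_0)$ and be continuous on $\overline B$, where $\kappa R\le\E_0$. Put $J=\sup_x\int_Bg(y)|x-y|^{2-N}dy$. If $B_{2r}(x)\subset B$ and $S=\sup_{B_{2r}(x)}v$, then
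\begin{align}
\int_{B_r(x)}|\nabla v|&\le Cr^{N-1}(S+J),\label{ma}\\
v(x)&\le\frac1{|B_r|}\int_{B_r(x)}v+CJ+C\kappa rS.\label{mb}
\end{align}
Moreover,
\begin{equation}\label{mc}
\sup_{B_{R/2}(x_0)}v\le C\Big(R^{-N}\int_Bv+J\Big).
\end{equation}
\end{lemma}

\begin{proof}
Test (\ref{v}) with $v\zeta^2$, where $\zeta$ is a cutoff function. We obtain
\[
\int_{B_r(x)}|\nabla v|^2\le Cr^{N-2}S^2+CS\int_{B_{2r}(x)}g\le Cr^{N-2}(S+J)^2,
\]
and (\ref{ma}) follows. Summing (\ref{ma}) over dyadic radii gives $\int_{B_r(x)}|\nabla v||x-y|^{2-N}dy\le Cr(S+J)$. Hence (\ref{mb}) follows by averaging (\ref{green}) over the balls $E=B_t(x)$, $t<r$.

Finally, let $x$ maximize $(R-|x-x_0|)^Nv(x)$, and take $4r=R-|x-x_0|$. Then $S\le2^Nv(x)$, so the last term of (\ref{mb}) can be absorbed when $\E_0$ is small. This proves (\ref{mc}).
\end{proof}

We shall estimate the Morrey quantity
\[
m:=\sup\Big\{r^{2-N-\alpha}\int_{B_r(x)}F\ :\ x\in\Omega,\ 0<2r\le\delta(x)\Big\},
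\]
where $0<\alpha\le\frac14$. It is finite because $F$ is bounded. If $A$ is contained in a ball of radius $r$ and in $\{\delta\ge\tau r\}$, then a covering and a dyadic decomposition give
\begin{equation}\label{pot}
\sup_x\int_AF(y)|x-y|^{2-N}dy\le C(N,\alpha,\tau)\,m\,r^\alpha .
\end{equation}

\begin{lemma}\label{decay}
There are $\alpha\in(0,\frac14]$, a compact set $K_0\subset\Omega$ and $C>0$, depending only on $\Omega,\rho,\kappa$, such that every subsolution satisfies
\[
u\le C\Big(m+\int_{K_0}u_+\Big)\delta^\alpha\qquad\mbox{in }\Omega .
\]
\end{lemma}

\begin{proof}
There are $\sigma,r_0\in(0,1)$ such that $|B_{2r}(x)\setminus\Omega|\ge\sigma|B_{2r}|$ whenever $r=\delta(x)\le r_0$. Choose $\alpha$ with $(1-\frac\sigma2)5^\alpha\le1-\frac\sigma4$, and then $\tau$ with $\tau^\alpha=\frac\sigma8$. For $\E>0$ let $M=\max(u-\E)_+/\delta^\alpha$. We may assume that $M>0$. Let $x$ be a maximum point and $r=\delta(x)$.

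Suppose that $r\le r_0$. The function $v=(u-\E-M(\tau r)^\alpha)_+$ vanishes where $\delta\le\tau r$. Extended by zero, it satisfies (\ref{v}) in $\IR^N$ with $g=\rho F\mathbf 1_{\{\delta>\tau r\}}$. Also $v\le M(5r)^\alpha$ in $B_{4r}(x)$. After decreasing $r_0$ in terms of $\kappa$ and $\sigma$, (\ref{mb}) with radius $2r$ and (\ref{pot}) give
\[
\Big(1-\frac\sigma8\Big)Mr^\alpha=v(x)\le\Big(1-\frac\sigma2\Big)M(5r)^\alpha+Cmr^\alpha .
\]
Thus $M\le Cm$.

If $r>r_0$, apply (\ref{mc}) to $u_+$ in $B_{r_0/2}(x)$. This gives $M\le C(m+\int_{K_0}u_+)$ with $K_0=\{\delta\ge r_0/2\}$. Finally let $\E\to0$.
\end{proof}

\section{A Liouville theorem}

In this section $D$ is either $\IR^N$ or the half-space $\{x_N>0\}$, and $F$ is a nonnegative function on $D$. For $t>0$ and $x\in D\setminus\{0\}$, let $E=D\cap B_{e^t|x|}$ and define
\begin{equation}\label{PW}
P_tF(x):=\int_{D\cap\partial E}F\,d\omega_E^x,\qquad W_tF(x):=\int_EG_E(x,y)F(y)\,dy .
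\end{equation}
The following result is the only place where the restriction $N\le9$ is used.

\begin{thm}\label{liou}
Let $3\le N\le9$ and $0<\alpha\le\frac14$. Suppose that
\begin{equation}\label{mor}
\int_{B_r(x)}F\le Cr^{N-2+\alpha}\qquad\mbox{whenever }B_{2r}(x)\subset D .
\end{equation}
In the half-space case, suppose also that $F$ is bounded on some strip $\{0<x_N<\tau_0\}$. Let $\nu\ge0$ be a Radon measure on $D$ such that
\begin{align}
\int\psi^2d\nu&\le\int|\nabla\psi|^2&&\forall\psi\in C_c^\infty(D),\label{nu}\\
(F-P_tF)\,dx&\le(W_tF)\,d\nu&&\mbox{on }D\setminus\{0\},\quad\forall t>0.\label{jen}
\end{align}
Then $F=0$.
\end{thm}

\begin{proof}
\emph{Step 1: identities.} Write $x=e^s\theta$ with $\theta\in\Sigma:=S^{N-1}\cap D$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sigma)$. In the half-space case, all functions are extended oddly in $x_N$. Let $\Lambda$ be the operator that multiplies spherical harmonics of degree $j$ by $j$. Then
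\[
-\Delta_\theta=\Lambda(\Lambda+N-2),\qquad\|\Lambda v\|\le\|\nabla_\theta v\|,\qquad\Lambda\ge j_0,
\]
where $j_0=0$ for $\IR^N$ and $j_0=1$ for the half-space. The operator $e^{-t\Lambda}$ is the Poisson integral of $D\cap B_1$ evaluated at radius $e^{-t}$. It preserves positivity, and it is a contraction on $L^1(\Sigma)$ and $L^2(\Sigma)$. In these terms $(P_tv)(s)=e^{-t\Lambda}v(s+t)$. Put
\[
\Phi:=e^{2s}F,\qquad w(s):=\int_0^\infty e^{-\sigma(\Lambda+N-2)}\Phi(s-\sigma)\,d\sigma\ \ge0 .
\]

Assume first that $F$ is bounded, with compact support in $D\setminus\{0\}$. Then
\begin{equation}\label{ode}
\partial_sw+(\Lambda+N-2)w=\Phi .
\end{equation}
Let $U$ be the Green potential of $F$ in $D\cap B_R$. The equation $-\Delta U=F$ factors as
\[
(\partial_s+\Lambda+N-2)(\Lambda-\partial_s)U=\Phi .
\]
Near the origin $U$ is harmonic, so $(\Lambda-\partial_s)U=0$ there. Therefore
\begin{equation}\label{wU}
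w=(\Lambda-\partial_s)U\qquad\mbox{for }e^s<R .
\end{equation}
For $e^t|x|<R$ we have $W_tF=U-P_tU$. Moreover $\partial_tP_tU=-P_tw$, and $P_t$ commutes with $e^{2s}\Delta$. Since $R$ is arbitrary,
\begin{equation}\label{id}
W_tF=\int_0^tP_\sigma w\,d\sigma,\qquad-\Delta W_tF=F-e^{2t}P_tF\qquad\mbox{in }D\setminus\{0\}.
\end{equation}

A general $F$ as in the statement is integrable on bounded subsets of $D$, and so is $P_tF$. The kernel of $W_t$, extended by zero, is continuous off the diagonal and at most $C|x-y|^{2-N}$. By (\ref{mor}), $W_tF$ is therefore finite and continuous on $D\setminus\{0\}$. Approximating $F$ from below, we obtain (\ref{id}) by monotone convergence.

\smallskip
\emph{Step 2: growth.} Let $U$ again be the Green potential of $F$ in $D\cap B_R$. If $D=\IR^N$, then (\ref{mor}) gives $U\le CR^\alpha$ and $\int UF\le CR^{N-2+2\alpha}$.

In the half-space, the Green function is also at most $Cx_Ny_N|x-y|^{-N}$. By (\ref{mor}), the integral of $F$ over a Whitney cube is at most a constant times that of $y_N^{\alpha-2}$. Hence
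\begin{equation}\label{Ub}
U(x)\le Cx_N^\alpha+C\int_D\frac{x_N\,y_N^{\alpha-1}}{(x_N+|x-y|)^N}\,dy\le Cx_N^\alpha .
\end{equation}
Since $F$ is bounded on the strip and $\int_{\tau_0}^\infty h^{2\alpha-2}dh<\infty$, it follows that $\int UF\le CR^{N-1}$ for all $R>0$.

So in both cases $\int|\nabla U|^2=\int UF\le CR^{N-2+2\gamma}$, with $\gamma=\alpha$ for $\IR^N$ and $\gamma=\frac12$ for the half-space. By (\ref{wU}) and monotone convergence,
\[
\int_{s-1}^s\|w\|^2\le Ce^{2\gamma s}\qquad\forall s\in\IR .
\]
Take $\beta=\frac3{10}$ for $\IR^N$ and $\beta=\frac35$ for the half-space, so that $\beta>\gamma>0$. Set
\[
b(s):=\beta\mathbf 1_{\{s>0\}},\qquad\mu(s):=\min\{1,e^{-2\beta s}\}.
\]
Then $\mu'=-2b\mu$ and $w\in\mathcal H:=L^2(\mu\,ds\,d\theta)$. The operators $P_t$ form a strongly continuous semigroup on $\mathcal H$. By (\ref{id}), $W_tF\in\mathcal H$ and $t^{-1}W_tF\to w$ in $\mathcal H$ as $t\to0$.

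\smallskip
\emph{Step 3: an upper bound.} Write $W=W_tF$. Since $W$ is continuous and $\Delta W\in L^1_{loc}$, we have $W\in H^1_{loc}(D\setminus\{0\})$. Let $\zeta$ be Lipschitz, with compact support in $\IR^N\setminus\{0\}$. For $\E>0$, the function $\psi=(W-\E)_+\zeta$ is continuous and belongs to $H^1$. It has compact support in $D\setminus\{0\}$; in the half-space this follows from (\ref{Ub}). By mollification it is admissible in (\ref{nu}), and
\[
\int|\nabla\psi|^2=\int(W-\E)_+\zeta^2(-\Delta W)+\int(W-\E)_+^2|\nabla\zeta|^2 .
\]
Let $\E\to0$, and use (\ref{jen}) and (\ref{id}):
\[
\int W\zeta^2(F-P_tF)\le\int W^2\zeta^2d\nu\le\int W\zeta^2(F-e^{2t}P_tF)+\int W^2|\nabla\zeta|^2 .
\]
All these integrals are finite, so
\[
(e^{2t}-1)\int W\,(P_tF)\,\zeta^2\le\int W^2|\nabla\zeta|^2 .
\]
Choose $\zeta=e^{-(N-2)s/2}\mu^{1/2}\chi(s/n)$, where $\chi$ is a cutoff function equal to $1$ near $0$. Since $W\in\mathcal H$, we may let $n\to\infty$ and get
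\[
(1-e^{-2t})\int\langle W,P_t\Phi\rangle\,\mu\,ds\le\int\Big(\frac{N-2}2+b\Big)^2\|W\|^2\mu\,ds .
\]
Divide by $t^2$. Along a sequence $t\to0$ we have $W/t\to w$ and $P_t\Phi\to\Phi$ almost everywhere. These functions are nonnegative, so Fatou's lemma gives
\begin{equation}\label{up}
2\int\langle w,\Phi\rangle\,\mu\,ds\le\int\Big(\frac{N-2}2+b\Big)^2\|w\|^2\mu\,ds .
\end{equation}

\smallskip
\emph{Step 4: a lower bound.} If $F$ is bounded with compact support in $D\setminus\{0\}$, multiply (\ref{ode}) by $\mu w$ and integrate by parts in $s$. This gives
\begin{equation}\label{low}
\int\langle w,\Phi\rangle\,\mu\,ds\ge\int(N-2+j_0+b)\|w\|^2\mu\,ds .
\end{equation}
By monotone convergence, (\ref{low}) holds for general $F$. Together with (\ref{up}), it yields
\[
\int Q(b)\|w\|^2\mu\,ds\le0,\qquad Q(b):=2(N-2+j_0+b)-\Big(\frac{N-2}2+b\Big)^2 .
\]
Now $Q(0)\ge\frac14(N-2)(10-N)>0$. The number $Q(\beta)$ is concave in $N$ and positive for $N=3$. For $N=9$ it equals $0.16$ in $\IR^N$ and $0.39$ in the half-space. Hence $w=0$, and therefore $F=0$.
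\end{proof}

\section{Proof of Theorem \ref{main}}

The cases $N=1,2$ reduce to $N=3$. Indeed, translate $\Omega$ into $\{x_N>1\}$ and replace $x_N$ by $|y|$, with $y\in\IR^{4-N}$. This produces a bounded $C^1$ domain of $\IR^3$, on which (\ref{sub}) and (\ref{stab}) hold with $\kappa+2$ in place of $\kappa$.

So let $3\le N\le9$, and fix $\alpha$ as in Lemma \ref{decay}. By that lemma, it suffices to find $K$ and $C$ such that
\begin{equation}\label{goal}
m\le C\Big(\int_Ku_++f(0)\Big).
\end{equation}
We argue by contradiction, rescaling at a ball that almost attains $m$, as in Simon's proof of the Schauder estimates \cite{Si}. We shall use repeatedly that, by convexity and monotonicity,
\begin{equation}\label{FV}
F\le f(0)+Vu_+ .
\end{equation}

\emph{Step 1: rescaling.} The hypotheses are unchanged when $u$ and $f$ are replaced by $u/a$ and $f(a\,\cdot)/a$, with $a>0$. So if (\ref{goal}) fails, there are semi-stable subsolutions $u_k$, with nonlinearities $f_k$, such that
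\[
m_k=1,\qquad\int_{\{\delta\ge1/k\}}(u_k)_++f_k(0)\to0 .
\]
Choose $x_k$ and $r_k\le\delta(x_k)/2$ with $\int_{B_{r_k}(x_k)}F_k\ge\frac12r_k^{N-2+\alpha}$.

By (\ref{mc}) and (\ref{pot}), the upper limit of $\sup(u_k)_+$ over any compact set is at most $Cr^\alpha$, for every small $r$. Thus $(u_k)_+\to0$ locally uniformly. By (\ref{FV}) and Lemma \ref{hardy}, $F_k\to0$ in $L^1_{loc}(\Omega)$. Hence $r_k\to0$.

We pass to subsequences freely. If $\delta(x_k)/r_k\to\infty$, put $z_k=x_k$ and $D=\IR^N$. Otherwise we may assume that this ratio converges. In that case let $z_k\in\pOm$ be a point nearest to $x_k$, rotate so that the inner normal at $z_k$ is $e_N$, and put $D=\{x_N>0\}$. Replace $u_k$ and $f_k$ by
\[
r_k^{-\alpha}u_k(z_k+r_kx)\qquad\mbox{and}\qquad\rho(z_k)\,r_k^{2-\alpha}f_k(r_k^\alpha t),
\]
keeping the notation $u_k,f_k,F_k,V_k$.

These functions satisfy (\ref{sub}) and (\ref{stab}) in rescaled domains $\Omega_k$, with $\kappa_k=\kappa r_k\to0$ and with weights $\rho_k\to1$ locally uniformly. Every compact subset of $D$ lies in $\Omega_k$ for large $k$. In the half-space case, $\delta_k:={\rm dist}(\cdot,\partial\Omega_k)\to x_N$ locally uniformly, because $\pOm$ is $C^1$. Furthermore:
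\begin{itemize}
\item $F_k$ satisfies (\ref{mor}) in $\Omega_k$, with a fixed constant;
\item $\int_BF_k\ge c>0$ for a fixed ball $B$ with $\overline B\subset D$;
\item $u_k\le C\delta_k^\alpha$ by Lemma \ref{decay}, and $f_k(0)\to0$.
\end{itemize}
By Lemma \ref{hardy}, $V_k\,dx$ converges weakly on $D$ to a Radon measure $\nu$ satisfying (\ref{nu}).

\smallskip
\emph{Step 2: tangent lines.} For a fixed point $x$, consider
\[
\ell(y):=\big(F_k(x)+V_k(x)(u_k(y)-u_k(x))\big)_+ .
\]
Since $f_k$ is convex and nonnegative,
\begin{equation}\label{ell}
0\le\ell\le F_k,\qquad\ell(x)=F_k(x),\qquad-\Delta\ell\le V_k(x)\rho_kF_k+\kappa_k|\nabla\ell| .
\end{equation}
Here $V_k(x)$ is a constant. By (\ref{mc}) and (\ref{pot}),
\[
F_k(x)\le C\big(r^{\alpha-2}+r^\alpha V_k(x)\big)
\]
for $x$ in any compact subset of $D$ and all small $r$. Since $V_k$ is bounded in $L^1_{loc}$, the functions $F_k$ are locally equi-integrable. So they converge weakly in $L^1_{loc}(D)$ to a function $F\ge0$. It satisfies (\ref{mor}), and $\int_BF\ge c$.

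\smallskip
\emph{Step 3: the boundary.} Suppose that $D$ is the half-space. Since $\int_BF_k\ge c$, (\ref{FV}) shows that $\sup_Bu_k$ is bounded below by a positive constant. Apply (\ref{mc}) with a small fixed radius. It follows that $\int_{B'}(u_k)_+$ is also bounded below by a positive constant, where $B'$ is a slightly larger ball with closure in $D$.

As $u_k\le C$ on $B'$, there is $t_0>0$ such that the measure of $B'\cap\{u_k\ge t_0\}$ stays away from zero. The bound on $\int_{B'}V_k$ then gives $f_k'(t_0)\le C$. Hence $f_k(t)\le f_k(0)+Ct_+$ for $t\le t_0$. Since $u_k\le C\delta_k^\alpha$, there is $\tau_0>0$ with
\begin{equation}\label{strip}
F_k\le f_k(0)+C\delta_k^\alpha\qquad\mbox{where }\delta_k\le\tau_0 .
\end{equation}
In particular $F$ is bounded on $\{0<x_N<\tau_0\}$.

\smallskip
\emph{Step 4: proof of (\ref{jen}).} Fix $t>0$, a compact set $A\subset D\setminus\{0\}$ and a small $\tau>0$. For $x\in A$ let
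\[
E=B_{e^t|x|}\ \mbox{ if }D=\IR^N,\qquad E=B_{e^t|x|}\cap\{y_N>\tau\}\ \mbox{ otherwise}.
\]
The closures of all these sets lie in one compact set $A'\subset D$. We apply (\ref{green}) to $\ell$ in $E$ and estimate each term.

By (\ref{ell}) and (\ref{mc}), $\ell\le C(1+V_k(x))$ in a neighborhood of $A'$. Then (\ref{ma}) gives
\[
\kappa_k\int_EG_E(x,y)|\nabla\ell|\,dy\le C\kappa_k(1+V_k(x)),
\]
where $C$ depends on $A'$ but not on $k$ or $x$. On the flat part of $\partial E$, if there is one, (\ref{strip}) gives $\ell\le C_0\tau^\alpha+o(1)$, with $C_0$ independent of $\tau$. Finally, $G_E$ and the restriction of $\omega^x_E$ to the sphere only increase when $E$ is replaced by $D\cap B_{e^t|x|}$. Hence, uniformly for $x\in A$ as $k\to\infty$,
\begin{equation}\label{jk}
F_k\le P_t(F_k\mathbf 1_{A'})+C_0\tau^\alpha+o(1)+V_k\big[(1+o(1))W_t(F_k\mathbf 1_{A'})+o(1)\big].
\end{equation}

The map $P_t:L^1(A')\to L^1(A)$ is bounded, hence weakly continuous. Also $W_t(F_k\mathbf 1_{A'})\to W_t(F\mathbf 1_{A'})$ uniformly on $A$. Indeed, the kernel is continuous off the diagonal, and by (\ref{mor}) the region $|x-y|<r$ contributes at most $Cr^\alpha$.

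We may therefore integrate (\ref{jk}) against a nonnegative continuous function supported in $A$ and let $k\to\infty$. Using $F\mathbf 1_{A'}\le F$ and then letting $\tau\to0$, we obtain (\ref{jen}).

Theorem \ref{liou} now gives $F=0$, which contradicts $\int_BF\ge c$. This proves (\ref{goal}), and with it Theorem \ref{main}. \qed

\section{Proofs of Theorems \ref{ext} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{ext}]
Extend $f$ by the constant $f(0)$ to negative arguments. By (\ref{H}), for any $v_1,v_2\in H^1(\Omega)$ we can write
\[
H(x,\nabla v_1)-H(x,\nabla v_2)=c(x)\cdot\nabla(v_1-v_2),\qquad|c|\le\kappa .
\]
The linear theory \cite[Chapter 8]{GT} thus gives a comparison principle for $-\Delta v+H(x,\nabla v)=g$, $v\in H_0^1(\Omega)$. It also bounds $v$ in $H_0^1(\Omega)$ and in a H\"older space on $\overline\Omega$ by $C\|g\|_{L^\infty}$. By the Leray--Schauder theorem, this problem is solvable for every bounded $g$.

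Monotone iteration starting from $0$ now shows that the parameters for which $(H)_\lambda$ is solvable form an interval with endpoints $0$ and $\lambda^*\in(0,\infty]$. It also shows that minimal solutions exist and increase with $\lambda$.

For $\lambda<\lambda'<\lambda^*$, put $\phi=u_{\lambda'}-u_\lambda\ge0$. By convexity,
\[
-\Delta\phi+c\cdot\nabla\phi=\rho\big(\lambda'f(u_{\lambda'})-\lambda f(u_\lambda)\big)>\lambda\rho f'(u_\lambda)\phi
\]
for some field with $|c|\le\kappa$. So $\phi>0$, and $u_\lambda$ is a semi-stable subsolution for the nonlinearity $\lambda f$.

Fix a ball $B$ with $\overline B\subset\Omega$. Lemma \ref{hardy} gives $\lambda f'(\inf_Bu_\lambda)\le C$. Comparison with a multiple of a cutoff function gives $\inf_Bu_\lambda\ge c_0\lambda$ for some $c_0>0$. Since $f'(t)\to\infty$, we conclude that $\lambda^*<\infty$ and that $\inf_Bu_\lambda$ is bounded as $\lambda\nearrow\lambda^*$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, $u_\lambda$ is bounded in $L^1_{loc}(\Omega)$.

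If $N\le9$, Theorem \ref{main} now bounds $u_\lambda$ in $L^\infty(\Omega)$. By the linear estimates, $u_\lambda\to u^*$ uniformly and in $H_0^1(\Omega)$, so $u^*$ solves $(H)_{\lambda^*}$.
\end{proof}

The example in Theorem \ref{sharp} is the scale-invariant case of the equation of Chipot and Weissler \cite{CW}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Put $p=\frac q{2-q}>q$, $a=\frac2{p-1}$ and $\lambda^*=Ma^q+a(N-2-a)$, which is positive for large $M$. Let $v(r)$ be the radial solution of
\begin{equation}\label{cw}
-\Delta v+M|\nabla v|^q=\lambda^*v^p
\end{equation}
with $v(0)=1$ and $v'(0)=0$. As functions of $\log r$, the quantities $X=r^av$ and $Y=-rv'/v$ satisfy
\[
\dot X=(a-Y)X,\qquad\dot Y=\lambda^*X^{p-1}-M|Y|^qX^{q-1}-(N-2)Y+Y^2 .
\]
On the curve $Y=aX^\sigma$, $0<X<1$, the derivative of $Y-aX^\sigma$ along the flow is
\begin{equation}\label{bar}
Ma^q\big(X^{p-1}-X^{q-1+q\sigma}\big)+h_\sigma(X),
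\end{equation}
where
\[
h_\sigma(X)=a(N-2-a)X^{p-1}-a(N-2+\sigma a)X^\sigma+(1+\sigma)a^2X^{2\sigma}.
\]
Note that $h_\sigma$ does not depend on $M$ and that $h_\sigma(1)=0$.

For $\sigma=p$ we have $|h_p|\le CX^{p-1}(1-X)$, so (\ref{bar}) is positive when $M$ is large. Next fix $\sigma>0$ with $q-1+q\sigma<p-1$. Then $h_\sigma<0$ near $0$ and $h_\sigma\le C(1-X)$, so (\ref{bar}) is negative when $M$ is large.

For small $r$ we have $Y\sim\lambda^*X^{p-1}/N$. Thus the orbit starts in the region
\[
0<X<1,\qquad aX^p<Y<aX^\sigma .
\]
It remains there, since the corner $(1,a)$ is a rest point. Consequently $v$ is entire, positive and decreasing, and $X$ increases to $1$. For $k>0$, the function $v_k(x)=k^av(k|x|)$ solves (\ref{cw}), has maximum $k^a$, and equals $X(k)<1$ on the unit sphere.

Suppose that $\lambda\ge\lambda^*$ and that $u\ge0$ is a classical solution of $(H)_\lambda$. Then $1+u$ is a supersolution of (\ref{cw}), and it lies above $v_k$ for small $k$. By the strong maximum principle there is no first contact as $k$ increases. So $1+u(0)>k^a$ for all $k$, which is impossible.

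If $\lambda<\lambda^*$, define $\theta>1$ by $\theta^{p-1}\lambda=\lambda^*$, and take $k$ with $\theta X(k)\ge1$. Then $\theta v_k-1\ge0$ is a supersolution of $(H)_\lambda$, and $0$ is a subsolution. Since $H$ is $C^1$ with at most quadratic growth, there is a classical solution between them \cite{AC}. For the same reason, uniformly bounded families of solutions are compact in $C^1(\overline\Omega)$. A bounded sequence of solutions with $\lambda\nearrow\lambda^*$ would therefore produce a solution at $\lambda^*$, which we have excluded.
\end{proof}

\begin{remark}\rm
Since Theorem \ref{main} only requires an inequality, one may subtract any nonnegative measure from the right side of the equation, such as the reaction of an upper obstacle. One may also add any function that is bounded above, at the cost of adding a constant to $f$. On the other hand, convexity is essential in (\ref{ell}), and Theorem \ref{liou} uses that the limit domain is a cone. We make no claim for nonconvex $f$ or for general Lipschitz domains.
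\end{remark}

\end{document}
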